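\documentclass[floats,preprint,aps,amssymb,amsmath]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Quantum Jarzynski Relation with Classical Error Bars; A Planckian
Limit on the Switching Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quantum Jarzynski relation fixes the mean of the exponentiated work, but
its variance can be arbitrarily large even for a bounded driving force. We
show that a single protocol, a logistic ramp of rate $2\pi/\beta\hbar$,
restores the sharp classical bound on the variance for every quantum system
and bath. The bound follows from an operator inequality, and all protocols
that obey this inequality are determined. For switching of finite duration
$\tau$, the optimal worst case number of runs $M$ needed for an accuracy
$\epsilon$, over all protocols and all estimators based on the work values,
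obeys $\ln M\sim\ln(1/\epsilon)\max\{2,\,1+(2\beta\hbar/\pi\tau)
\ln\ln(1/\epsilon)\}$.
\end{abstract}

\maketitle

\section{Introduction}

The Jarzynski relation $\langle e^{-\beta W}\rangle=e^{-\beta\Delta
F}$~\cite{jar} extracts an equilibrium free energy difference from repeated
measurements of the work $W$ in a driven process. Kurchan and
Tasaki~\cite{kt} and Mukamel~\cite{muk} carried it over to quantum systems.
Mukamel treated both isolated systems and a master equation over adiabatic
states, and baths of arbitrary coupling strength were included
later~\cite{cth}. The relation has been tested on single molecules, nuclear
spins and trapped ions~\cite{exp}.

The relation does not say how many runs it takes to find the mean.
Classically, a bounded perturbation that is switched on monotonically does
bounded work, and of order $\epsilon^{-2}$ runs give an accuracy $\epsilon$.
Quantum work has no such bound. The variance of $e^{-\beta W}$ may diverge
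where its classical counterpart is finite~\cite{jdg}, and bounded couplings
can produce heavy tails~\cite{bpr,sa}. The known remedies ask something of
the system: ultraviolet regularity~\cite{bpr}, locality~\cite{hol,yw}, or
control fields tailored to its eigenstates~\cite{jdg,xg}. For general
Hamiltonians the best estimate we know is due to Holmes {\it et
al.}~\cite{hol}. After a sudden quench by $V$, work values below $-x$ carry at
most a fraction $\|V\|^2/x^2$ of the average. This guarantees convergence only
after a number of runs that is exponential in a power of $1/\epsilon$.

In this letter we show that the shape of the protocol alone can remove the
difficulty, and we find how much time this costs. We first prove that a ramp
which depends on nothing but the temperature gives the sharp classical
variance bound for every system and bath [Eq.~(\ref{var})]. We next show that
its time scale cannot be shortened [Eqs.~(\ref{exact}), (\ref{speed}) and
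(\ref{decay})]. Finally we obtain the optimal number of runs for switching of
finite duration [Eq.~(\ref{runs})].

Set $\hbar=1$ and consider the Hamiltonian $H(t)=H_0+\lambda(t)V$ with
$0\le V\le v$. Any bounded perturbation takes this form after adding a
constant, which shifts $W$ and $\Delta F$ equally. By a \emph{system} we mean
any such pair $(H_0,V)$, with $v$ fixed. We take the dimension to be finite,
but no bound will depend on it. A \emph{protocol} is a bounded real function
$\lambda$ such that $\lambda-\theta$ is integrable, where $\theta$ is the unit
step. With $H_1=H_0+V$ and the propagator $U(t,t')$, the limit
\begin{equation}
\label{U}
U=\lim_{t\to\infty,\;t'\to-\infty}e^{iH_1t}\,U(t,t')\,e^{-iH_0t'}
\end{equation}
then exists in norm. Let $|\varphi_n\rangle$, $E_n$ and $|\varphi'_m\rangle$,
$E'_m$ be the eigenstates and energies of $H_0$ and $H_1$. We write
$\rho_j=e^{-\beta H_j}/Z_j$ and $r=Z_1/Z_0=e^{-\beta\Delta F}$. The system
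starts in $\rho_0$. A transition $n\to m$ has conditional probability
$K_{mn}=|\langle\varphi'_m|U|\varphi_n\rangle|^2$ and work $W=E'_m-E_n$.

Let us first treat an isolated system. We introduce
\begin{equation}
\label{G}
G_b=e^{-bH_1/2}\,U\,e^{bH_0/2},
\end{equation}
whose squared matrix elements are $K_{mn}e^{-bW}$. Summing over $m$ and $n$
gives
\begin{equation}
\label{S}
\langle e^{-bW}\rangle=\Tr[\rho_0G_b^\dagger G_b],\qquad
\langle e^{-(\beta+b)W}\rangle=r\,\Tr[\rho_1G_bG_b^\dagger].
\end{equation}
The second identity at $b=0$ is the Jarzynski relation. Since
$G_\beta\rho_0G_\beta^\dagger=r\rho_1$, we also have
\begin{equation}
\label{X}
\langle e^{-\beta W}\rangle=\Tr[\rho_0X],\qquad
\langle e^{-2\beta W}\rangle=\Tr[\rho_0X^2],\qquad
X=G_\beta^\dagger G_\beta .
\end{equation}
The variance is therefore controlled by the spectrum of $X$. For a sudden
quench this spectrum cannot be bounded in terms of $v$, because the
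exponential is not an operator monotone function.

Suppose that $\lambda(z)$ is analytic near the strip $|\im z|\le b/2$, and
tends there uniformly to $1$ and $0$ as $\re z\to+\infty$ and $-\infty$. The
Schr\"odinger equation is then a linear equation with analytic coefficients,
so its propagator does not depend on the path taken in the strip. In
particular
\begin{equation}
\label{path}
U(t-\tfrac{ib}{2},t'-\tfrac{ib}{2})=U(t-\tfrac{ib}{2},t)\,U(t,t')\,
U(t',t'-\tfrac{ib}{2}).
\end{equation}
In the limit of Eq.~(\ref{U}) the outer factors tend to $e^{-bH_1/2}$ and
$e^{bH_0/2}$. Thus $G_b$ is given by Eq.~(\ref{U}) for the complex protocol
$\lambda(t-ib/2)$. A state vector driven by that protocol obeys
\begin{equation}
\label{sink}
\frac{d}{dt}\langle\psi|\psi\rangle=-b\,u_b(t)\,\langle\psi|V|\psi\rangle,
\qquad u_b(t)=\frac2b\,\im\lambda(t+ib/2).
\end{equation}
The operator $H_0$ has dropped out. Integrating, with
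$u_b^\pm=\max(\pm u_b,0)$, we obtain
\begin{equation}
\label{strip}
\exp\Big(-bv\!\int\! u_b^+dt\Big)\le G_b^\dagger G_b\le
\exp\Big(bv\!\int\! u_b^-dt\Big).
\end{equation}

We apply this to the logistic ramp and its superpositions,
\begin{equation}
\label{ramp}
\Lambda_b(t)=\frac{1}{1+e^{-2\pi t/b}},\qquad
\lambda(t)=\int\Lambda_b(t-t')\,\mu(dt').
\end{equation}
Here $\mu$ is a finite real measure of total mass one. Its positive and
negative parts have masses $\mu^+$ and $\mu^-$. The poles of $\Lambda_b$ lie
on the lines $\im z=\pm b/2$ and beyond, so we first use Eq.~(\ref{strip})
with $b'<b$. In that case $u_{b'}$ is the convolution of $\mu$ with
\begin{equation}
\label{kernel}
\frac{2}{b'}\,\im\Lambda_b(t+ib'/2)=
\frac{\sin(\pi b'/b)}{b'\,[\cosh(2\pi t/b)+\cos(\pi b'/b)]}.
\end{equation}
This kernel is positive and has unit integral, so that $\int
u_{b'}^\pm dt\le\mu^\pm$. Letting $b'\to b$ gives
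\begin{equation}
\label{op}
e^{-bv\mu^+}e^{-bH_0}\le U^\dagger e^{-bH_1}U\le e^{bv\mu^-}e^{-bH_0}.
\end{equation}

Now take $b=\beta$ and $\mu\ge0$. Eq.~(\ref{op}) says that $e^{-\beta v}\le
X\le1$, and hence $(1-X)(X-e^{-\beta v})\ge0$. Averaging this in $\rho_0$ and
using Eq.~(\ref{X}), we arrive at our first result. \emph{For the ramp
$\Lambda_\beta$, and for any protocol that is a positive superposition of its
translates, every system obeys}
\begin{equation}
\label{var}
\mathrm{Var}(e^{-\beta W})\le(1-r)(r-e^{-\beta v})\le
r^2\sinh^2(\beta v/2).
\end{equation}
This is precisely the bound for a classical variable confined to $0\le W\le
v$~\cite{bd}. No protocol can do better. If $V$ commutes with $H_0$ and has
eigenvalues $0$ and $v$, the first inequality is an equality for all
protocols, and so is the second when $r=2/(1+e^{\beta v})$.

Slower ramps control the tail as well. For $\lambda=\Lambda_b$ with any $b>0$,
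Eqs.~(\ref{S}) and (\ref{op}) give $\langle e^{-(\beta+b)W}\rangle\le r$.
Work values below $-x$ therefore carry at most a fraction $e^{-bx}$ of the
Jarzynski average. This replaces the $1/x^2$ estimate of Ref.~\cite{hol} by an
exponential whose rate may be chosen at will.

Coupling to a bath requires no new argument. We include the bath and the
interaction in $H_0$, and let $V$ act on the system alone. Then $W$ is the
change in total energy and $\Delta F$ is the free energy change of the open
system~\cite{cth}. The coupling may be strong and the bath may have any
memory. Infinite dimension is also allowed, provided $Z_0<\infty$. To see
this, replace $V$ by $P_NVP_N$, where $P_N$ projects on the lowest $N$ levels
of $H_0$. Eq.~(\ref{op}) holds for each $N$. As $N\to\infty$, both $U$ and
$e^{-bH_1}$ converge strongly, by dominated convergence of their Dyson series.
Eq.~(\ref{op}) thus survives and $G_b$ is bounded. Eqs.~(\ref{S}) and
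(\ref{X}) only rearrange positive terms, so Eq.~(\ref{var}) follows as before.

We next ask whether other protocols could do as well. The answer is an exact
formula. \emph{For every protocol,}
\begin{equation}
\label{exact}
\sup_{\rm systems}\|G_b\|^2=e^{bv\mu^-}
\end{equation}
\emph{if $\lambda$ has the form (\ref{ramp}), and the supremum is infinite
otherwise.} Eq.~(\ref{op}) gives the upper bound. For the converse, define
\begin{equation}
\label{f}
f(\omega)=1-i\omega\int[\lambda(t)-\theta(t)]\,e^{i\omega t}dt,\qquad
\Phi(\omega)=f(\omega)\,\frac{\sinh(b\omega/2)}{b\omega/2}.
\end{equation}
The function $f$ is the Fourier transform of $\dot\lambda$. The transform of
$\dot\Lambda_b$ is $(b\omega/2)/\sinh(b\omega/2)$, so Eq.~(\ref{ramp}) holds
exactly when $\Phi$ is the transform of $\mu$.

Replace $V$ by $gV$ and work in the eigenbasis of $H_0$, with
$\omega_{mn}=E_m-E_n$. To first order in $g$ we have
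$U_{mn}=\delta_{mn}-igV_{mn}\int(\lambda-\theta)e^{i\omega_{mn}t}dt$, while
$(e^{-bH_1})_{mn}$ changes by $gV_{mn}(e^{-bE_m}-e^{-bE_n})/\omega_{mn}$.
Together these give
\begin{equation}
\label{first}
G_b^\dagger G_b=1-bg\,\tilde V+o(g),\qquad
\tilde V_{mn}=\Phi(\omega_{mn})V_{mn}.
\end{equation}
Take $N$ independent copies, each with $g=1/N$. They form an allowed system,
and the norms multiply. As $N\to\infty$, $\|G_b\|^2$ tends to $e^{-b\tilde
v}$, where $\tilde v$ is the lowest eigenvalue of $\tilde V$. If the supremum
in Eq.~(\ref{exact}) is a finite number $e^{bvc}$, then $\tilde V\ge-vc$ for
every system.

We now use a standard transference argument~\cite{bf}. Let
$p(t)=\sum_jp_je^{ij\Delta t}$ be a real trigonometric polynomial with
$|p|\le1$. Choose $D$ levels $E_n=n\Delta$ and the Toeplitz matrix
$V_{mn}=\frac v2(\delta_{mn}\pm p_{m-n})$, which obeys $0\le V\le v$.
Evaluating $\tilde V$ in the uniform superposition and letting $D\to\infty$,
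we find
\begin{equation}
\label{toep}
\Big|\sum_jp_j\Phi(j\Delta)\Big|\le1+2c .
\end{equation}
Let $\phi(t)=\int h(\omega)e^{i\omega t}d\omega$ be real, with $h$ smooth and
of compact support. Its periodization $\sum_k\phi(t+2\pi k/\Delta)$ is a
trigonometric polynomial with coefficients $\Delta\,h(j\Delta)$. As
$\Delta\to0$, Eq.~(\ref{toep}) yields $|\int
h\Phi\,d\omega|\le(1+2c)\sup|\phi|$. By the Riesz representation theorem,
$\Phi$ is the transform of a real measure with $\mu^++\mu^-\le1+2c$. Since
$\mu^+-\mu^-=\Phi(0)=1$, we get $\mu^-\le c$. This proves Eq.~(\ref{exact}).

In particular, the classical ordering $U^\dagger e^{-\beta H_1}U\le e^{-\beta
H_0}$ holds for all systems if and only if $\lambda$ is a positive
superposition of translates of $\Lambda_\beta$. Since
$\dot\Lambda_\beta=(2\pi/\beta)\Lambda_\beta(1-\Lambda_\beta)$ and $x(1-x)$ is
strictly concave, every such protocol obeys
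\begin{equation}
\label{speed}
\frac{d\lambda}{dt}\le\frac{2\pi}{\beta\hbar}\,\lambda(1-\lambda).
\end{equation}
Only the logistic ramp and its translates reach this limit.

The same time scale is forced by the variance itself. From here to the end of
the proofs we use units with $\beta=1$, and in examples we shift $V$ so that
the constraint reads $\|V\|\le v/2$. The transition amplitudes that matter are
exponentially small, and first order theory need not dominate them. We
therefore need the following estimate. Let $a(g)$ be analytic with $|a|\le B$
for $|g|\le\varrho$. Let $0<g_0\le\varrho/2$, and let $k$ be a positive
integer. Then $[0,g_0]$ contains an interval of length $g_0/4k^2$ on which
\begin{equation}
\label{markov}
|a(g)|\ge\frac{g_0|a'(0)|}{4k^2}-2B\,(g_0/\varrho)^{k+1}.
\end{equation}
Indeed, the last term bounds the error of the Taylor polynomial $Q$ of degree
$k$. If $Q_*$ is the maximum of $|Q|$ on $[0,g_0]$, Markov's
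inequality~\cite{be} gives $|Q'|\le2k^2Q_*/g_0$ there. Hence $Q_*\ge
g_0|a'(0)|/2k^2$, and $|Q|\ge Q_*/2$ within a distance $g_0/4k^2$ of the
maximum.

Take a two level system with $H_0=\omega\sigma_z/2$, $\omega\ge2$, and
$H_1=RH_0R^{-1}$, where $R=e^{-ig\sigma_y/\omega}$. For real $g$ we have
$\|V\|\le|g|$, and the transition amplitude is
$a(g)=\langle\uparrow|R^{-1}U|\downarrow\rangle$. For complex $|g|\le1$ we
have $\|V\|\le2$ and $\|e^{iH_1t}\|\le e$ at all real $t$. The Dyson series
then shows that $a$ is analytic and bounded there, uniformly in $\omega$.
First order theory gives $|a'(0)|=|f(\omega)|/\omega$. Here $r=1$, and the
downward transition alone gives $\langle e^{-2W}\rangle\ge\frac12|a|^2
e^{\omega}$. If $\mathrm{Var}(e^{-W})/r^2$ is bounded over all systems, then
$|a|=O(e^{-\omega/2})$ for $0\le g\le g_0=\min(1,v)/2$. Eq.~(\ref{markov})
with $\varrho=1$ and $k=\lceil\omega\rceil$ now implies, in the original
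units,
\begin{equation}
\label{decay}
|f(\omega)|=O\big(|\omega|^3e^{-\beta\hbar|\omega|/2}\big).
\end{equation}
\emph{A uniformly bounded relative variance thus requires a protocol that is
analytic in the strip $|\im t|<\beta\hbar/2$.} The ramp $\Lambda_\beta$ is
analytic in exactly this strip.

An analytic protocol never quite ends, and this raises the question of what
can be achieved in finite time. We say that a protocol has duration $\tau$ if
$0\le\lambda\le1$ and $\lambda=\theta$ for $|t|>\tau/2$. Let
$M(\epsilon,\tau)$ be the least number of runs for which some protocol of
duration $\tau$, and some function of the measured work values, give $\Delta
F$ to within $\epsilon/\beta$ with probability at least $2/3$ for every
system. The protocol and the function may depend on $\epsilon$, $\tau$,
$\beta$ and $v$. We shall prove that, for fixed $\beta$, $v$ and $\tau_0>0$,
\begin{equation}
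\label{runs}
\ln M(\epsilon,\tau)=[1+o(1)]\,\ln\frac1\epsilon\;
\max\Big\{2,\;1+\frac{2\beta\hbar}{\pi\tau}\ln\ln\frac1\epsilon\Big\}
\end{equation}
\emph{as $\epsilon\to0$, uniformly in $\tau\ge\tau_0$.} At fixed duration, the
number of runs therefore grows faster than any power of $1/\epsilon$, whatever
the estimator. The classical exponent $2$ is recovered at
$\tau\sim(2\beta\hbar/\pi)\ln\ln(1/\epsilon)$ and no sooner. Below we write
$L=\ln(1/\epsilon)$ and take $L$ large.

The upper bound is attained by the ordinary exponential average. We use a ramp
$\lambda_a$ with doubly exponential tails~\cite{tm},
\begin{equation}
\label{de}
\dot\lambda_a(t)=\frac{c_0}{b}\exp\Big[-\frac{t^2}{b^2}-\cosh\frac{\pi
t}{b}\Big],\qquad
\frac1b=\max\Big\{1,\;\frac{2\ln(L\ln^2L)}{\pi\tau}\Big\},
\end{equation}
where the numerical constant $c_0$ normalizes the integral to one. In the
strip $|\im z|\le b/2$ we have $\re\cosh(\pi z/b)\ge0$, so that
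$|\dot\lambda_a(z)|\le(c_0/b)\,e^{1/4-(\re z/b)^2}$. It follows that
$\int|u_b|dt\le c_1=c_0e^{1/4}\sqrt\pi$. For $Y=e^{-W}/r$, Eqs.~(\ref{S}) and
(\ref{strip}) together with $r\ge e^{-v}$ and $b\le1$ give
\begin{equation}
\label{mom}
\langle Y\rangle=1,\qquad\langle Y^{1+b}\rangle\le e^{(1+c_1)v}.
\end{equation}
The von Bahr--Esseen inequality~\cite{vbe} states that
$\langle|\sum_ix_i|^p\rangle\le2\sum_i\langle|x_i|^p\rangle$ for independent
centered variables and $1\le p\le2$. The mean of $M$ values of $Y$ therefore
differs from $1$ by more than $\epsilon/2$ with probability
$O(M^{-b}\epsilon^{-1-b})$. This is below $1/4$ for some $M$ with
\begin{equation}
\label{upper}
\ln M=(1+1/b)\,L+O(1/b).
\end{equation}

We now replace $\lambda_a$ by $\theta$ for $|t|>\tau/2$. By Duhamel's formula,
$U$ changes in norm by at most
\begin{equation}
\label{cut}
2v\int_{\tau/2}^\infty(1-\lambda_a)\,dt\le
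vbc_0\,e^{-\cosh(\pi\tau/2b)}\le vc_0\,e^{-\frac12L\ln^2L}.
\end{equation}
This also bounds the total variation distance between the two work
distributions. Since $\ln M=O(L\ln L)$, the probability of success in $M$ runs
changes only by $o(1)$. Eq.~(\ref{upper}) thus establishes the upper bound in
Eq.~(\ref{runs}).

For the lower bound, note first that a commuting system with two work values
requires $\ln M\ge2L-O(1)$, as does the estimation of the bias of a coin. We
may therefore assume that $\tau_0\le\tau\le(2/\pi)\ln L$. Fix any protocol of
duration $\tau$ and any constant $\kappa>1$, and put
\begin{equation}
\label{y}
y=\frac{\kappa\pi\tau}{4\ln L}.
\end{equation}
All error terms below are uniform in $\tau$ and in the protocol. We shall find
a frequency at which the protocol is not too weak, and use it to build two
systems whose free energies differ but whose work distributions nearly
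coincide.

We claim that there is a frequency $\omega$ with
\begin{equation}
\label{freq}
\ln^3L\le\omega\le L/\ln L,\qquad|f(\omega)|\ge e^{-y\omega}.
\end{equation}
The function $f$ is entire, of exponential type at most $\tau/2$. On the real
axis $|f|$ is even and bounded by $1+\tau|\omega|$. For $q>0$,
\begin{equation}
f(iq)=q\int\lambda(t)e^{-qt}dt,\qquad f(-iq)=q\int[1-\lambda(t)]e^{qt}dt .
\end{equation}
Define $t_0$ by $f(iq)=e^{-qt_0}$. Then
\begin{equation}
f(-iq)-e^{qt_0}=q\int[\theta(t-t_0)-\lambda(t)]\,e^{-qt}\,
(e^{2qt}-e^{2qt_0})\,dt\ge0,
\end{equation}
because both differences in the integrand have the sign of $t-t_0$. Thus
$f(iq)f(-iq)\ge1$. The Poisson inequality for functions of exponential
type~\cite{boas} reads
\begin{equation}
\ln|f(\pm iq)|\le\frac{q\tau}{2}+\frac q\pi\int_{-\infty}^{\infty}
\frac{\ln|f(\omega)|}{\omega^2+q^2}\,d\omega .
\end{equation}
Adding the two signs, we obtain
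\begin{equation}
\label{poisson}
0\le\tau+\frac4\pi\int_0^\infty\frac{\ln|f(\omega)|}{\omega^2+q^2}\,d\omega .
\end{equation}
Take $q=\ln^3L$. The positive part of $\ln|f|$ contributes
$O(q^{-1}\ln(2+q\tau))=o(1)$. If Eq.~(\ref{freq}) had no solution, the range
$q\le\omega\le L/\ln L$ would contribute at most $-[1-o(1)](4y/\pi)\ln
L=-[1-o(1)]\kappa\tau$. This contradicts Eq.~(\ref{poisson}) and proves the
claim. For later use we note that $\ln L\ll y\omega\ll L$.

At this frequency take $H_0=\omega\sigma_z/2$ and $V=g\sigma_x$. The
transition amplitude is
\begin{equation}
a(g)=\big(\cos\vartheta\,\langle\uparrow|+\sin\vartheta\,
\langle\downarrow|\big)\,U(\tau/2,-\tau/2)\,|\downarrow\rangle,\qquad
\tan2\vartheta=2g/\omega .
\end{equation}
It is analytic and bounded by $2e$ for $|g|\le1/\tau$, and again
$|a'(0)|=|f(\omega)|/\omega$. We apply Eq.~(\ref{markov}) with
$\varrho=1/\tau$, $g_0=L^{-2}$ and $k=\lceil L\rceil$. Its last term is below
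$L^{-L}$ and is negligible. We obtain two couplings $0\le g_2<g_1\le g_0$,
with $g_1-g_2\ge L^{-5}$, whose transition probabilities obey
\begin{equation}
\label{K}
K_1,K_2\ge K\equiv L^{-14}e^{-2y\omega}.
\end{equation}
The final levels are $\pm(\omega/2+d_j)$, with $d_j=(\omega^2/4+g_j^2)^{1/2}
-\omega/2\le g_0$. The difference $s=d_1-d_2$ satisfies $g_0\ge
s\ge(g_1-g_2)^2/2\omega\ge L^{-11}$. If $\delta_w$ denotes a unit mass at
$W=w$, the two work distributions are
\begin{equation}
\label{P}
P_j=\frac{(1-K_j)(\delta_{-d_j}+e^{-\omega}\delta_{d_j})+K_j\nu_j}
{1+e^{-\omega}},\qquad
\nu_j=\delta_{\omega+d_j}+e^{-\omega}\delta_{-\omega-d_j}.
\end{equation}

Work distributions can be combined in three ways. A one level system with
$V=w$ has the distribution $\delta_w$. Independent systems give the
convolution of their distributions, and the norms of $V$ at most add. A direct
sum gives a mixture without increasing the largest norm, and any weights can
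be arranged by adding constants to the blocks of $H_0$. Consider the signed
measure
\begin{equation}
\label{xi}
\xi=\nu_1-\nu_2*\delta_s=e^{-\omega}\big(\delta_{-\omega-d_1}
-\delta_{-\omega-d_1+2s}\big).
\end{equation}
The frequent upward transitions have cancelled, and only the rare downward
ones remain. The measure $\xi$ has zero total mass and total variation norm
$2e^{-\omega}$. Its exponential average is nevertheless only polynomially
small:
\begin{equation}
\label{J}
J=\int e^{-W}d\xi=e^{d_1}(1-e^{-2s}),\qquad L^{-11}\le J\le1 .
\end{equation}
By Eq.~(\ref{P}), $\xi$ is a linear combination of work distributions of
systems with $\|V\|\le2g_0$, and the absolute values of the coefficients sum
to at most $8/K$. The $n$-fold convolution $\xi^{*n}$ is therefore such a
combination with $\|V\|\le2ng_0$, and with sum at most $(8/K)^n$.

Put $C=2e^{v/2}$ and let $n$ be the largest integer with $(KJ/8)^n\ge
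C\epsilon$. By Eqs.~(\ref{K}) and (\ref{J}),
\begin{equation}
\label{n}
n=[1+o(1)]\,\frac{L}{2y\omega}.
\end{equation}
In particular $2ng_0\le2/L\le v/2$, so all these systems are allowed. The
coefficients of $\xi^{*n}$ sum to zero, and their absolute values sum to at
most $\mathcal N\equiv J^n/C\epsilon$. We collect the positive and the
negative terms separately, and add the same multiple of $\delta_0$ to both
until each has mass $\mathcal N/2$. This gives two allowed systems $A$ and $B$
with
\begin{equation}
\label{AB}
P_A-P_B=\frac{2}{\mathcal N}\,\xi^{*n}.
\end{equation}
The Jarzynski relation gives $r_A-r_B=2J^n/\mathcal N=2C\epsilon$. Since
$r_A,r_B\le e^{v/2}$, their free energies differ by at least $4\epsilon$. On
the other hand, the total variation distance between $P_A$ and $P_B$ is at
most $C\epsilon\,(2e^{-\omega}/J)^n$. An estimator that succeeds on both
systems with probability $2/3$ tells them apart, so $M$ times this distance
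must be at least $1/3$~\cite{tsy}. Using $\omega\gg\ln L$ and Eqs.~(\ref{y})
and (\ref{n}), we find
\begin{equation}
\ln M\ge L+[1-o(1)]\,n\omega-O(1)=[1-o(1)]\,L\,
\Big(1+\frac{2\ln L}{\kappa\pi\tau}\Big).
\end{equation}
Letting $\kappa\to1$ completes the proof of Eq.~(\ref{runs}).

Our results assume a bounded drive. They do not remove the divergence found in
Ref.~\cite{jdg} for an oscillator with a varying frequency. Eq.~(\ref{runs})
is a worst case over systems, and refers to work values from the forward
process. It does not restrict methods that also sample the reverse
process~\cite{ben} or use other measurements.

Several of the tools have appeared in other settings. Deformations of the time
contour such as Eq.~(\ref{path}) are classical in the theory of nonadiabatic
transitions~\cite{dp}, and Aron, Biroli and Cugliandolo used complex time to
derive fluctuation theorems~\cite{abc}. The kernel $\dot\Lambda_b$ is the one
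in the multivariate trace inequalities of Sutter, Berta and
Tomamichel~\cite{sbt}. Hastings' quantum belief propagation~\cite{has} relates
$e^{-\beta H_0}$ to $e^{-\beta H_1}$ by a bounded nonunitary operator, whereas
Eq.~(\ref{op}) compares them through the physical evolution itself. The rate
in Eq.~(\ref{speed}) equals that of the bound on chaos~\cite{mss}, which also
rests on analyticity in a strip. A Planckian bound for the different task of
thermalizing an unknown system was proved in Ref.~\cite{abi}.

Eq.~(\ref{sink}) is the coherent counterpart of Mukamel's equation for the
work generating function~\cite{muk}. There the population of an adiabatic
state is lost at a rate proportional to the power
$\dot\lambda\langle V\rangle$, in analogy with stochastic dephasing. Every
trajectory of a monotonic protocol then has $0\le W\le v$. In
Eq.~(\ref{sink}) no adiabatic basis is needed, and $\dot\lambda$ is replaced
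by the finite difference $u_b$ taken along imaginary time. The dephasing is
now literal, since $\langle e^{iuW}\rangle$ is the coherence of a two level
probe whose states drive the system with $\lambda(t)$ and
$\lambda(t-u)$~\cite{ram}. The operator $G_b$ is the evolution for the
imaginary delay $u=ib/2$. The master equation hides the fact that $u_\beta$,
unlike $\dot\lambda$, can change sign or fail to exist for a monotonic
protocol. The resulting threshold should be visible in a two level system with
$\beta\omega\gg1$ driven by $\Lambda_b$. To lowest order in $g$, and for
$b\omega\gg1$, the downward transition contributes $g^2b^2e^{(\beta-b)\omega}$
to $\langle e^{-2\beta W}\rangle$. This grows with the level spacing for $b<
\beta\hbar$ and decays for $b>\beta\hbar$, a time of about $0.4$~ns at
$20$~mK.

\end{document}
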